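\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}(N)}
\newcommand{\Gd}{\mathcal{G}_{\diamond}(N)}
\DeclareMathOperator{\core}{core}

\title{A short proof of the core-based criterion\\
for extreme supermodular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Studen\'y and Kroupa proved that a standardized supermodular game is extreme iff
a linear system attached to the vertices of its core has a one-dimensional
solution space. We give a short proof of their theorem. If the supermodular cone
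is described by the inequalities saying that marginal vectors lie in the core,
then their system is the system of constraints active at the game, written in
other unknowns. One linear bijection therefore yields both implications,
directly for the array of vertices. The two classical facts we need are proved
in full.
\end{abstract}

\noindent\emph{Keywords:} supermodular function, core, marginal vector,
extreme ray

\section{Introduction}

Supermodular functions appear as convex games \cite{sha72}, as generators of
conditional independence structures \cite{stu05} and, up to sign, as rank
functions of polymatroids \cite{edm70}. After standardization they form a
pointed polyhedral cone, and in each of these fields one needs to recognize its
extreme rays. Studen\'y and Kroupa \cite[Theorem~5]{SK16} showed how to do so
from the vertices of the core. The aim of this paper is to simplify the proof of
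their criterion, which is restated below as Theorem~\ref{thm.main}.

The related work falls into three groups.
\begin{enumerate}
\item \emph{Older criteria.} Rosenm\"uller and Weidner \cite{RW74} characterized
extremality by a linear system obtained from writing a game as a maximum of
modular functions. Nguyen \cite{ngu78} settled the case of rank functions of
matroids.
\item \emph{Proofs of the core-based criterion.} The argument in \cite{SK16}
maps each game to an array with a row for every ordering of the variables,
proves the two implications separately for that array, and then removes repeated
rows. Grabisch and Kroupa \cite{GK19} found a more concise argument, valid on
finite distributive lattices, which works with the same array. Theirs is the
simplest earlier proof that we know of.
\item \emph{Extensions.} Studen\'y and Kratochv\'{\i}l \cite{SK17,SK18} adapted
the criterion to exact games. The core structures of Kuipers et al.\
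\cite{KVV10} were used in \cite{GK19,stu24} to describe all faces of the
supermodular cone.
\end{enumerate}

Like Grabisch and Kroupa, we use the textbook rank test: a point of a polyhedral
cone is extreme iff the constraints active at it cut out a line. The point of
our proof is the choice of constraints. Instead of the supermodular
inequalities, we take the equivalent inequalities of Shapley \cite{sha72} and
Ichiishi \cite{ich81}, which say that every marginal vector belongs to the core.
This description is highly redundant, but that does not matter for the test.
Its active constraints are exactly the pairs of a vertex and a set tight at that
vertex, and these are the data from which the criterion is built. What remains
is a change of unknowns.

The two classical facts are proved in \S\,\ref{sec.prelim}. The criterion is
stated in \S\,\ref{sec.criterion} and proved in \S\,\ref{sec.proof}. We compare
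the proof with its predecessors in \S\,\ref{sec.former} and record two
by-products in \S\,\ref{sec.concl}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation and terminology}

Fix a finite set $N$ with $n:=|N|\geq 2$. For $v\in\R^{N}$ and $S\subseteq N$ we
write $v(S):=\sum_{i\in S}v_{i}$.

\begin{defin}[game, core]
A \emph{game} is a real function $g$ on the subsets of $N$ with
$g(\emptyset)=0$. It is \emph{standardized} if $g(\{i\})=0$ for all $i\in N$,
and \emph{supermodular} if
\[
g(A)+g(B)\leq g(A\cup B)+g(A\cap B)\qquad\text{for all } A,B\subseteq N.
\]
Its \emph{core} is the polytope
\[
\core(g):=\{\,v\in\R^{N}:\ v(N)=g(N)\ \text{ and }\ v(S)\geq g(S)
\text{ for all } S\subseteq N\,\}.
\]
\end{defin}

The standardized games form a linear space $\G$, and the supermodular ones among
them form a pointed cone $\Gd$. A non-zero element $m$ of a pointed convex cone
$K$ \emph{generates an extreme ray} of $K$ if $m=r+s$ with $r,s\in K$ forces $r$
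and $s$ to be multiples of $m$. A \emph{vertex} of a polytope is a point at which
some linear function attains its unique minimum over the polytope.

\subsection{Marginal vectors and the vertices of the core}

An ordering $i_{1},\dots,i_{n}$ of $N$ gives a \emph{maximal chain} $\C$,
consisting of the sets $C_{k}:=\{i_{1},\dots,i_{k}\}$, $0\leq k\leq n$. For each
game $g$ there is exactly one vector $g^{\C}\in\R^{N}$ such that
\[
g^{\C}(S)=g(S)\qquad\text{for all } S\in\C.
\]
It is called the \emph{marginal vector}. Its $i_{k}$-th coordinate is
$g(C_{k})-g(C_{k-1})$, so it depends linearly on $g$. The following lemma and its
greedy proof go back to Edmonds \cite{edm70}, Shapley \cite{sha72} and Ichiishi
\cite{ich81}.

\begin{lem}\label{lem.greedy}
Let $g$ be a game.
\begin{itemize}
\item[\rm(i)] The game $g$ is supermodular iff $g^{\C}(S)\geq g(S)$ for all
maximal chains $\C$ and all $S\subseteq N$.
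\item[\rm(ii)] If $g$ is supermodular, then the vertices of $\core(g)$ are
exactly the vectors $g^{\C}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $g$ be supermodular. For $i_{k}\in S$, the sets $C_{k-1}$ and
$S\cap C_{k}$ have union $C_{k}$ and intersection $S\cap C_{k-1}$. Hence
\[
g^{\C}(S)=\sum_{k:\,i_{k}\in S}\bigl[g(C_{k})-g(C_{k-1})\bigr]
\geq\sum_{k:\,i_{k}\in S}\bigl[g(S\cap C_{k})-g(S\cap C_{k-1})\bigr]=g(S),
\]
because the last sum telescopes. Conversely, given $A$ and $B$, take a maximal
chain $\C$ containing $A\cap B$ and $A\cup B$. Then
\begin{equation}\label{eq.converse}
g(A)+g(B)\leq g^{\C}(A)+g^{\C}(B)=g^{\C}(A\cup B)+g^{\C}(A\cap B)
=g(A\cup B)+g(A\cap B).
\end{equation}

(ii) By (i), $g^{\C}$ lies in the core. It is the only point of the core that
minimizes $\sum_{S\in\C}v(S)$, so it is a vertex. Conversely, let $w$ be the
unique minimizer of $\sum_{i}c_{i}v_{i}$ over the core. Order $N$ so that
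$c_{i_{1}}\geq\dots\geq c_{i_{n}}$, and let $\C$ be the corresponding chain. Then
\[
\sum_{i\in N}c_{i}v_{i}
=c_{i_{n}}\,v(N)+\sum_{k=1}^{n-1}(c_{i_{k}}-c_{i_{k+1}})\,v(C_{k}).
\]
The point $g^{\C}$ minimizes every term on the right over the core, so
$w=g^{\C}$.
\end{proof}

\subsection{The rank test}

The second fact belongs to the basics of polyhedral geometry; see
\cite[Chapter~8]{sch86}. The inequalities in it may be redundant.

\begin{lem}\label{lem.rank}
Let $K=\{t\in V:\ \ell_{j}(t)\geq 0\text{ for all } j\}$ be a pointed cone given
by finitely many linear functions $\ell_{j}$ on a real vector space $V$. A
non-zero $m\in K$ generates an extreme ray of $K$ iff the space
\[
L:=\{\,t\in V:\ \ell_{j}(t)=0\ \text{ whenever }\ \ell_{j}(m)=0\,\}
\]
has dimension one.
\end{lem}

\begin{proof}
Clearly $m\in L$. If $m=r+s$ with $r,s\in K$, then $\ell_{j}(m)=0$ forces
$\ell_{j}(r)=\ell_{j}(s)=0$, so $r,s\in L$. This proves sufficiency. If $t\in L$
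and $\varepsilon>0$ is small, then the two vectors
$\frac12 m\pm\varepsilon t$ lie in $K$ and sum to $m$. So if $m$ is extreme,
then $t$ is a multiple of $m$.
\end{proof}

\section{The core-based criterion}\label{sec.criterion}

\subsection{Statement of the theorem}

Let $m\in\Gd$. A \emph{vertex array} for $m$ is an array
$x\in\R^{\Gamma\times N}$ whose set of rows $\{x_{\tau}:\tau\in\Gamma\}$ is the
set of vertices of $\core(m)$. Rows may be repeated.

\begin{defin}[null-set, tight sets]
For $\tau\in\Gamma$ put
\[
N_{\tau}:=\{\,i\in N:\ x_{\tau,i}=0\,\},\qquad
\T_{\tau}:=\{\,S\subseteq N:\ x_{\tau}(S)=m(S)\,\}.
\]
\end{defin}

These data define a linear system for an unknown array
$y\in\R^{\Gamma\times N}$ with rows $y_{\tau}$:
\begin{itemize}
\item[(a)] $y_{\tau,i}=0$ \ for all $\tau\in\Gamma$ and $i\in N_{\tau}$;
\item[(b)] $y_{\tau}(S)=y_{\pi}(S)$ \ for all $\tau,\pi\in\Gamma$ and
$S\in\T_{\tau}\cap\T_{\pi}$.
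\end{itemize}

\begin{thm}[Studen\'y and Kroupa \cite{SK16}]\label{thm.main}
Let $m\in\Gd$ be non-zero and let $x$ be a vertex array for $m$. Then $m$
generates an extreme ray of $\Gd$ iff every real solution $y$ of\/
{\rm(a)--(b)} is a multiple of $x$.
\end{thm}

\subsection{An example}

The example shows the change of unknowns used in the proof.

\begin{example}
Let $N=\{a,b,c\}$, and write $ab$ for $\{a,b\}$ and so on. Let $m(ab)=m(ac)=1$,
$m(N)=2$, and let $m$ vanish elsewhere. The table lists the vertices of the
core, their tight sets other than $\emptyset$ and $N$, and the general solution
of (a)--(b), with parameters $p,q\in\R$.
\[
\begin{array}{c|l|c}
x_{\tau} & \text{tight sets} & y_{\tau}\\ \hline
(2,0,0) & b,\ c,\ bc & (p+q,0,0)\\
(1,1,0) & c,\ ac & (q,p,0)\\
(1,0,1) & b,\ ab & (p,0,q)\\
(0,1,1) & a,\ ab,\ ac & (0,p,q)
\end{array}
\]
Summing each row of $y$ over its tight sets produces a game $t$, with $t(ab)=p$,
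$t(ac)=q$, $t(N)=p+q$ and all other values zero. The rows of $y$ are the
marginal vectors of $t$. These games fill a plane, so $m$ is not extreme.
\end{example}

\section{Proof of the criterion}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Lemma~\ref{lem.greedy}(i), the cone $\Gd$ is cut out of $\G$ by the linear
inequalities $t^{\C}(S)-t(S)\geq 0$. By Lemma~\ref{lem.rank}, $m$ is therefore
extreme iff the space
\[
L:=\{\,t\in\G:\ t^{\C}(S)=t(S)\ \text{ whenever }\ m^{\C}(S)=m(S)\,\}
\]
has dimension one. Let $Y$ be the solution space of (a)--(b). We construct a
linear bijection $Y\to L$ that sends $x$ to $m$, which proves the theorem.

By Lemma~\ref{lem.greedy}(ii), the rows of $x$ are exactly the vectors $m^{\C}$.
If $x_{\tau}=m^{\C}$, then $\C\subseteq\T_{\tau}$; in particular, every subset
of $N$ lies in some $\T_{\tau}$. Also, $i\in N_{\tau}$ iff $\{i\}\in\T_{\tau}$.
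Thus (b) says precisely that the formula
\begin{equation}\label{eq.read}
t(S)=y_{\tau}(S)\qquad\text{for all }\tau\in\Gamma\text{ and }S\in\T_{\tau}
\end{equation}
defines a game $t$, and (a) then says precisely that $t$ is standardized. This
gives a linear map $y\mapsto t$ from $Y$ to $\G$, which sends $x$ to $m$.

If $x_{\tau}=m^{\C}$, then $y_{\tau}$ agrees with $t$ on $\C$ by
\eqref{eq.read}, so $y_{\tau}=t^{\C}$. Hence $t$ determines every row of $y$,
and the map is injective. Its image lies in $L$: if $m^{\C}(S)=m(S)$, choose
$\tau$ with $x_{\tau}=m^{\C}$; then $S\in\T_{\tau}$, and
$t^{\C}(S)=y_{\tau}(S)=t(S)$.

Conversely, let $t\in L$. For each $\tau$ choose $\C$ with $x_{\tau}=m^{\C}$ and
put $y_{\tau}:=t^{\C}$. Then \eqref{eq.read} holds by the definition of $L$, so
$y$ belongs to $Y$ and is sent to $t$.
\end{proof}

\section{Relation to the former proofs}\label{sec.former}

Both earlier proofs quote the content of Lemma~\ref{lem.greedy} from the
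literature. The comparison thus concerns what they do in place of
\S\,\ref{sec.proof}.

Studen\'y and Kroupa \cite[\S\,4]{SK16} pass to the \emph{payoff array} of all
$n!$ marginal vectors. For one implication they transport a decomposition of $m$
to this array. For the other they recover a game from a solution by summing
along maximal chains, and control a perturbation of the array by means of the
inequalities in Lemma~\ref{lem.greedy}(i). A separate lemma then compares arrays
with and without repeated rows. The use of those inequalities and the idea of
reading a game off a solution come from their paper. In our proof the
decomposition and the perturbation are absorbed by Lemma~\ref{lem.rank}.
Repeated rows need no attention, because \eqref{eq.read} uses all tight sets of
a row at once and so applies to any vertex array.

Grabisch and Kroupa \cite[Theorem~5.1]{GK19} introduced the rank test into this
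argument, but applied it to the supermodular inequalities. The active
constraints are then the pairs $\{A,B\}$ with
$m(A)+m(B)=m(A\cup B)+m(A\cap B)$, and these must be translated into statements
about tight sets. Their proof does this through an auxiliary condition on
arrays and a lemma deriving it from the system. It also uses two lemmas on the
injectivity and the range of the payoff-array transformation. The result is
stated for the array indexed by orderings, so one more step is needed to reach
Theorem~\ref{thm.main}. With our choice of inequalities there is nothing to
translate, and none of these intermediate statements is needed. On the other
hand, their theorem covers all finite distributive lattices, whereas we treat
only the power set, as in \cite{SK16}.

\section{Conclusions}\label{sec.concl}

The core-based criterion is the rank test for the Shapley--Ichiishi description
of the supermodular cone. Two further statements follow from the same proof.

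\begin{remark}[dimension]
The smallest face of $\Gd$ containing $m$ is $\Gd\cap L$, and it contains a
neighbourhood of $m$ in $L$. Since $Y$ is isomorphic to $L$, the number of
linearly independent solutions of (a)--(b) equals the dimension of that face.
\end{remark}

\begin{remark}[fewer rows]
Let $\mathfrak{C}$ be a family of maximal chains such that any two sets
$I\subseteq U\subseteq N$ with $|U\setminus I|\in\{0,2\}$ lie in a common member.
Such a family can be chosen with at most $2^{n}+\binom{n}{2}2^{n-2}$ members. A
game is supermodular as soon as the supermodular inequality holds whenever
$|A\setminus B|=|B\setminus A|=1$ \cite[Theorem~44.1]{sch03}. By
\eqref{eq.converse}, the inequalities $t^{\C}(S)\geq t(S)$ with
$\C\in\mathfrak{C}$ therefore already describe $\Gd$. (Families of marginal
vectors that suffice to detect supermodularity were studied in \cite{vVHN04}.)
Moreover, every subset of $N$ lies in a member of $\mathfrak{C}$. The proof in
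\S\,\ref{sec.proof} thus applies unchanged with $\C$ ranging over
$\mathfrak{C}$, and Theorem~\ref{thm.main} holds for the array with rows
$m^{\C}$, $\C\in\mathfrak{C}$. The test is still of exponential size, but it
needs only $O(n^{2}2^{n})$ rows, while the core may have $n!$ vertices.
\end{remark}

\end{document}
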